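\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{pf}{\noindent\textsc{Proof}. \nobreak}{\hbox{}\hfill$\square$\smallbreak}

\newcommand{\Lthree}{\ensuremath{\mathbf{mL^3}}}
\newcommand{\Lfour}{\ensuremath{\mathbf{mL^4}}}
\newcommand{\LLL}{\ensuremath{\mathbf{LLL}}}
\newcommand{\ELL}{\ensuremath{\mathbf{ELL}}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\pg}{\mathord{\S}}
\newcommand{\red}{\rightarrow^\ast}
\newcommand{\dep}{\mathrm{d}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\org}{\mathrm{org}}
\newcommand{\wid}[1]{\|#1\|}
\newcommand{\name}[1]{\lceil #1\rceil}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\Num}{\mathbf{N}}
\newcommand{\Str}{\mathbf{S}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\post}{\mathsf{post}}
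\newcommand{\ev}{\mathsf{ev}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\bx}{\mathsf{box}}

\title{Optimal Bounds for Cut-Elimination\\in Linear Logic by Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the degree of the polynomial bound of Baillot and Mazza's light linear logic by levels. If a program of level $l\geq1$ is applied to a string of length $n$, then every reduction sequence has length $\mathcal O(n^{2^{l-1}})$, and this exponent is optimal for each $l$. In the earlier bounds, whether for one strategy or for all of them, the degree also depends on the nesting of boxes in the program; we show that nesting only affects the multiplicative constant. It follows that levels induce a strict hierarchy of polytime functions. The proof stratifies proof nets by the \emph{difference} between level and depth. For the elementary system, we lower the height of the tower of exponentials from $2l$ to the optimal value $l$, again for all strategies. We also give a counterexample to the original form of the polynomial bound, which is stated in terms of relative depth.
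\end{abstract}

\section*{Introduction}

\paragraph*{Light logics and levels.} Under the proofs-as-programs correspondence, a bound on cut-elimination in a logical system is a bound on the running time of its programs. Girard's elementary and light linear logic, \ELL\ and \LLL\ \cite{Girard:LLL,DanosJoinet}, obtain such bounds by making the \emph{depth} of a link, i.e., the number of boxes around it, invariant under reduction. In \LLL, normalizing one depth at most squares the size of a proof net, so that depth $d$ gives polynomials of degree $2^d$.

Baillot and Mazza \cite{BM} discovered that the invariant need not be the depth: an integer \emph{level}, subject to local constraints, is enough. Their systems \Lthree\ and \Lfour\ extend the multiplicative fragments of \ELL\ and \LLL, and characterize the same classes, elementary and polynomial time. For a proof net of size $s$ and level $l$, they bound the length of one particular reduction, the \emph{round-by-round procedure}, by
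\[
(l+1)\,2_{2l}^s\quad\text{in \Lthree},\qquad\qquad (l+1)\,s^{(r+2)^l}\quad\text{in \Lfour}.
\]
Here $2_0^s=s$ and $2_{k+1}^s=2^{2_k^s}$. The \emph{relative depth} $r$ is the largest difference in depth between two nested boxes of the same level, a configuration which does not occur in \LLL.

\paragraph*{Strong bounds.} A bound is called \emph{strong} if it holds for all reduction sequences. Strong bounds for light systems in Girard's style are due to Terui \cite{Terui} and Dal Lago \cite{DalLago}. Building on Dal Lago's context semantics, Perrinel \cite{Perrinel12,Perrinel17} proved a strong elementary bound for stratified proof nets, and strong polynomial bounds for a family of systems which includes \Lfour. This is the work closest to ours. His criteria apply well beyond \Lfour, but the degree they give depends on the depth as well as on the level. Thus the known bounds leave open whether, at a fixed level, one may reach arbitrarily high degrees by nesting boxes, and perhaps program all polytime functions.

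\paragraph*{The degree depends on the level alone.} Our main result (Theorem~\ref{th:Degree}) is that this is impossible. For every \Lfour\ program of level $l\geq 1$, all reductions on inputs of length $n$ take
\[
\mathcal O\big(n^{2^{l-1}}\big)
\]
steps, and the exponent is attained. For $l\geq2$ the output has length $\mathcal O(n^{2^{l-2}})$, which is also attained, so each further level represents new functions.

This is derived from explicit strong bounds for arbitrary untyped proof nets (Theorem~\ref{th:Poly}). One of them is $s^{2^{l+e}}$, where $e$ is the largest amount by which the depth of a box exceeds its level. For the proof nets coming from \LLL\ we have $e=0$, and Girard's exponent is recovered for all strategies. For \Lthree\ we obtain the strong bound $2_l^s$ (Theorem~\ref{th:Elem}), whose height is optimal.

\paragraph*{Rank and width.} If one normalizes level by level, a link may be duplicated many times in a single round, once for each box of the current level around it. We normalize instead by increasing \emph{rank}, the rank being the level minus the depth. When a box is opened the rank of its content increases, so that this content takes no further part in the current round.

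The copies which are not opened, but moved into other boxes, keep their rank, and may be very numerous. However, a light box has at most one auxiliary port, so two boxes which received copies of the same box can never be merged. We therefore measure a proof net by its \emph{width}, which counts only the largest among such boxes, much as one counts only one side of an additive rule in a slice \cite{Girard:LL}. A round may raise the size to a high power, but it at most squares the width. After the last round, width and size agree.

To pass from this one reduction to all reductions we use a classical method, due to Nederpelt, Klop and Gandy \cite{Nederpelt,Klop,Gandy}: make reduction non-erasing, and let every step leave a trace. For non-erasing reduction in proof nets, see \cite{PaganiTortora,CarvalhoTortora}.

\paragraph*{Relative depth.} The proof of the bound $(l+1)s^{(r+2)^l}$ relies on a lemma asserting that reduction does not increase the relative depth. This lemma fails, and so does the bound as stated: we exhibit typed proof nets with $l=3$ and $r=0$ on which the round-by-round procedure takes $\Omega(s^9)$ steps (Proposition~\ref{prop:Counter}). The characterization of polynomial time in \cite{BM} is unaffected, since its soundness half follows from Perrinel's results, or from ours. We use none of the complexity bounds of \cite{BM}.

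\paragraph*{Plan of the paper.} Sect.~\ref{sect:Nets} recalls the two systems. Sect.~\ref{sect:Marked} reduces strong bounds to the analysis of a single non-erasing reduction. The upper bounds are proved in Sect.~\ref{sect:Bounds}, whose central result is Lemma~\ref{lemma:Round}. Sect.~\ref{sect:Opt} contains the lower bounds, the main theorem and the counterexample. Sect.~\ref{sect:Concl} lists some open questions.

\section{Linear Logic by Levels}
\label{sect:Nets}

\subsection{Proof nets}

We use the proof nets of \cite{BM}. The upper bounds do not involve formulas, so nets are untyped until Sect.~\ref{sect:Opt}. We leave auxiliary ports implicit; they are determined by the rest of the net, and \cite{BM} does not count them in the size.

A \emph{net} is made of \emph{links}, joined by directed edges. An axiom has no premise and two conclusions; a cut has two premises and no conclusion. All other links have one conclusion. Tensor and par links have two premises; for all, exists, paragraph, of course and flat links have one; a why not link has any number of premises, its \emph{arity}, and is called a \emph{weakening} if it has none. The premises of why not links are exactly the conclusions of flat links, and we say that a flat link is \emph{attached} to the why not link below it. Edges which are not premises are the conclusions of the net.

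Each link \emph{lies in} a \emph{region}, and regions form a finite tree. A link is \emph{inside} $R$ if it lies in $R$ or in a descendant of $R$. The regions other than the root are the \emph{boxes}. They are in bijection with the of course links, their \emph{principal ports}: the principal port of $B$ lies in the parent $R$ of $B$, and its premise comes from a link lying in $B$. We then call $B$ a \emph{box of} $R$. A flat link is attached to a why not link lying in the same region or in an ancestor of it. All other edges stay within one region, and the conclusions of the net belong to the root.

The \emph{size} of a net is its number of links. The \emph{depth} $\dep(a)$ of a link $a$ is the number of boxes it is inside; the depth of a box is that of its principal port, and the depth of a net is the maximum depth of its links.

A \emph{proof net} is a net satisfying the usual acyclicity criterion: in each region, if one collapses every box onto its principal port and keeps just one premise of each par link and of each non-nullary why not link, the resulting graph is acyclic. We use the following immediate consequence.
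\begin{itemize}
\item[(A)] No region has a cyclic sequence of boxes $B_1,\ldots,B_q,B_{q+1}=B_1$, with $q\geq1$, such that each $B_j$ is cut with a why not link to which a flat link inside $B_{j+1}$ is attached.
\end{itemize}

\paragraph*{Cut-elimination.} A cut is \emph{reducible} if one of its premises comes from an axiom, or if its premises come from dual links (tensor and par, for all and exists, two paragraphs, of course and why not). Otherwise it is a \emph{clash}. A net without reducible cuts is \emph{normal}. There are two kinds of steps.
\begin{itemize}
\item A \emph{linear} step either replaces an axiom and a cut with an edge, or removes two dual links other than of course and why not, together with their cut, and cuts their corresponding premises.
\item An \emph{exponential} step reduces a cut between a box $B$ and a why not link $w$, with attached flat links $b_1,\ldots,b_k$. The cut, $B$ with its principal port, $w$ and the $b_j$ are removed. For each $j$, a copy of the content of $B$ is put in the region of $b_j$, and the copy of the premise of the principal port is cut with the former premise of $b_j$. If a flat link inside $B$ was attached to a why not link outside $B$, all of its copies are attached to that link.
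\end{itemize}
The \emph{residues} of a link are its copies, or the link itself if it is unaffected. Residues of clashes are clashes. Any sequence of linear steps is finite, since the size decreases. Nets are taken up to isomorphism.

\subsection{Levels and lightness}

\begin{defn}[Indexing]
An \emph{indexing} gives each link $a$ an integer \emph{level} $\ell(a)$ so that, for each edge from $a$ to $a'$, we have $\ell(a')=\ell(a)-1$ if $a'$ is an of course, why not or paragraph link, and $\ell(a')=\ell(a)$ otherwise. The level of a box is that of its principal port.
\end{defn}

\begin{defn}[Light net]
A net is \emph{light} if each flat link is either a \emph{dereliction}, attached to a why not link of its own region, or a \emph{door}, attached to a why not link of the parent region, and if at most one door lies in each box.
\end{defn}

The system \Lthree\ consists of the proof nets having an indexing in which all conclusions have the same level, and \Lfour\ consists of the light ones. Observe that no constraint relates the level of a box to that of its door. The \emph{level} of a proof net is the largest level of a link, once the indexing is translated so as to start from $0$. In a proof net of level $l$, all boxes have level less than $l$.

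Our upper bounds hold for any indexing with non-negative values, regardless of the levels of the conclusions. We fix such an indexing in the initial net, and let residues inherit their levels. We take from \cite{BM} the basic facts that steps preserve correctness and lightness, and that the inherited levels extend to an indexing. The cuts created by a step at level $i$ have level $i$ or $i+1$, and always $i+1$ if the step is exponential. In a light net, no step increases the depth of a link.

\section{From One Reduction to All Reductions}
\label{sect:Marked}

\subsection{Marked nets}

\begin{defn}[Marked net, mass]
A \emph{marked net} is an indexed proof net in which all weakenings, and possibly some paragraph links, are declared \emph{inert}, and in which each region holds a finite number of \emph{marks}. An inert link is dual to no link. A link is \emph{counted} unless it is a cut or a why not link (weakenings included). We write $|R|$ for the number of counted links and marks lying in the region $R$. The \emph{mass} $\mu(R)$ is the number of counted links and marks inside $R$, and the mass of a marked net is that of its root.
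\end{defn}

Marked nets are reduced as above, with two additions: marks inside a box are copied with it, and each counted link consumed by a step leaves a mark in the region where it lay. The consumed counted links are the axiom, or the two dual links, or the principal port and the flat links $b_1,\ldots,b_k$.

Since weakenings are inert, every exponential step has $k\geq1$, and no new weakening appears. Linear steps leave every $|R|$ unchanged, and an exponential step on $B$ adds $(k-1)\mu(B)$ to the mass. Hence \emph{the mass never decreases, and the number of marks increases at every step}.

Given an indexed proof net $\pi$, we define a marked net $\pi^+$ without marks by attaching to each weakening of $\pi$ a new dereliction, whose premise comes from a new inert weakening. The mass of $\pi^+$ is at most the size of $\pi$, and $\pi^+$ is light if $\pi$ is.

For a proof net $\sigma$ and a marked net $\tau$, we write $\sigma\sqsubseteq\tau$ if $\sigma$ is obtained from $\tau$ by deleting the marks and a set $G$ of links such that:
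\begin{itemize}
\item $G$ contains the inert links, and everything inside a box whose principal port is in $G$;
\item an edge with exactly one end in $G$ goes from a flat link in $G$ to a why not link not in $G$.
\end{itemize}
Clearly $\pi\sqsubseteq\pi^+$.

\begin{lem}[Simulation]
\label{lemma:Sim}
If $\sigma\sqsubseteq\tau$ and $\sigma\to\sigma'$, then $\tau\to\tau'$ for some $\tau'$ with $\sigma'\sqsubseteq\tau'$.
\end{lem}
\begin{pf}
The reduced cut joins the same two links in $\tau$, and these are not inert; we reduce it there. For a linear step, we keep the same set $G$. For an exponential step, the new set consists of the residues of $G$ and, for each $b_j\in G$, of the whole copy made for $b_j$ together with its new cut. The former premise of such a $b_j$ comes from a link of $G$, and the other edges leaving the copy go from flat links to why not links. So both conditions still hold. What remains after the deletion is one copy of the box of $\sigma$ for each $b_j\notin G$, as in $\sigma'$.
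\end{pf}

\begin{lem}
\label{lemma:WCR}
The reduction of marked nets is locally confluent.
\end{lem}
\begin{pf}
Let $c,c'$ be distinct reducible cuts. Suppose first that one of them, say $c$, is exponential, and that $c'$ is inside its box. Then reducing $c'$ and then $c$ has the same result as reducing $c$ and then each copy of $c'$; in both cases every copy carries the marks left by $c'$.

If $c$ and $c'$ are below the two conclusions of one axiom, either step removes one axiom and one cut from the same wire and leaves one mark in the same region. The results are isomorphic.

In all other cases, each cut has exactly one residue after the reduction of the other, and this residue is reducible. The two steps consume different links, and are independent unless both are exponential and the box of one contains flat links consumed by the other. Say that the box $B'$ of $c'$ contains flat links consumed by $c$. As $c$ is not inside $B'$, the region of $c$ is that of $c'$ or an ancestor of it. The box $B$ of $c$ then contains no flat link consumed by $c'$: otherwise, by symmetry, the two cuts would lie in the same region, contradicting (A). In either order, the two steps produce the same copies of the content of $B'$, and replace each flat link of $c$, whether in one of these copies or elsewhere, with a mark and a copy of the content of $B$. Each principal port leaves one mark. So the steps commute.
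\end{pf}

\subsection{Idle boxes}

Starting from a link other than an axiom or a cut and following conclusions, we obtain its \emph{descending path}, which ends in a cut or in a conclusion of the net.

\begin{defn}[Idle link, dissolution]
A link is \emph{idle} if its descending path ends in a clash or in a conclusion of the net; a box is idle if its principal port is. To \emph{dissolve} an idle box of a marked net is to merge it with its parent region, turning its principal port into an inert paragraph link. We write $\tau\leadsto\tau'$ if $\tau'$ is obtained from $\tau$ by a sequence of steps and dissolutions.
\end{defn}

Dissolution preserves levels, lightness, mass, arities and the set of reducible cuts. It also preserves correctness: a switching cycle in the merged region would either stay in the former box or give a cycle once that box is collapsed.

A step consumes no link on the descending path of an idle link, because that path does not end in the reduced cut. If the path leaves a duplicated box, it does so through a flat link, and its copies rejoin it at the why not link below. Therefore, in a marked net, \emph{an idle link has at least one residue, and all its residues are idle}.

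\begin{prop}[Transfer]
\label{prop:Transfer}
Suppose that $\pi^+\leadsto\tau$, where $\tau$ is normal or has no boxes. Then:
\begin{enumerate}
\item every reduction sequence from $\pi$ has length at most $\mu(\tau)$;
\item every reduct of $\pi$ has size at most $4\mu(\tau)$;
\item in a cut-free reduct of $\pi$, no arity exceeds the largest arity in $\tau$.
\end{enumerate}
\end{prop}
\begin{pf}
A net without boxes normalizes by linear steps, which change neither mass nor arities, so we may assume that $\tau$ is normal.

Perform the steps of $\pi^+\leadsto\tau$ while omitting the dissolutions. At each stage, the net of the given sequence is obtained from that of the new one by dissolving a set of idle boxes. Indeed, two nets so related have the same reducible cuts, and remain so related when the same cut is reduced in both, since residues of idle boxes are idle. Thus $\pi^+\red\nu$, where $\nu$ is normal and has the same mass and arities as $\tau$.

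We claim that if $\rho\red\nu$, then every reduct of $\rho$ reduces to $\nu$. This is the argument of Nederpelt and Klop, by induction on the number of marks of $\nu$ minus that of $\rho$. If $\rho=\nu$ there is nothing to prove. Otherwise let $\rho\to\rho_1\red\nu$, and consider any step $\rho\to\rho_2$. By Lemma~\ref{lemma:WCR}, $\rho_1$ and $\rho_2$ have a common reduct, which reduces to $\nu$ by the induction hypothesis for $\rho_1$. So $\rho_2\red\nu$, and the induction hypothesis applies to $\rho_2$. This proves the claim.

Now let $\pi$ reduce to $\sigma$ in $t$ steps. By Lemma~\ref{lemma:Sim}, $\pi^+$ reduces in $t$ steps to some $\rho$ with $\sigma\sqsubseteq\rho$, and $\rho\red\nu$ by the claim. As $\rho$ has at least $t$ marks, $t\leq\mu(\rho)\leq\mu(\nu)$.

For part 2, $\sigma$ has at most $\mu(\rho)$ counted links. It also has at most $\mu(\rho)$ why not links, since each of them has a flat link attached to it in $\rho$. Finally, cuts are no more numerous than the other links, since a cut has two premises and a link has at most two conclusions.

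For part 3, a why not link of a cut-free $\sigma$ is idle in $\rho$, so it has a residue in $\nu$. Steps on marked nets never decrease the arity of a surviving link.
\end{pf}

\section{Complexity Bounds}
\label{sect:Bounds}

\subsection{Elementary bound for \Lthree}

Here we reduce cuts in the order introduced in \cite{BM}. The gain comes from counting arities more carefully, and from Proposition~\ref{prop:Transfer}.

\begin{lem}
\label{lemma:ElemRound}
A marked net of mass $s$ without reducible cuts of level less than $i$ reduces to a marked net of mass at most $2^s$ without reducible cuts of level at most $i$.
\end{lem}
\begin{pf}
We first perform linear steps at level $i$ for as long as possible. The remaining reducible cuts of level $i$ are exponential; call them, their boxes and their why not links \emph{active}.

If there is an active box, there is one containing no flat link attached to an active why not link. To find it, start at the root. Among the boxes of the current region which are active or contain an active cut, (A) gives one containing no flat link attached to an active why not link lying in the current region. If this box contains no active cut, we stop; otherwise we repeat the choice inside it. The last box chosen is as required, since an offending why not link would lie in one of the regions visited.

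Such a box contains no active cut. Reducing its cut creates no active cut, and leaves each of the others with one residue of unchanged arity. Repeating this, we eliminate all active cuts. If their arities are $k_1,\ldots,k_q$, the final mass is at most $s\prod_jk_j$. The principal ports and flat links involved are distinct counted links, so $\sum_j(k_j+1)\leq s$. For all non-negative integers we have $k\leq2^{2(k+1)/5}$ and $s\leq2^{3s/5}$, whence $s\prod_jk_j\leq 2^s$.
\end{pf}

\begin{thm}[Strong elementary bound for \Lthree]
\label{th:Elem}
Let $\pi$ be an untyped \Lthree\ proof net of size $s$ and level $l$. Every reduction sequence from $\pi$ has length at most $2_l^s$, and every reduct has size at most $4\cdot2_l^s$.
\end{thm}
\begin{pf}
Apply Lemma~\ref{lemma:ElemRound} to $\pi^+$ for $i=0,\ldots,l-1$. The result has mass at most $2_l^s$. Since all boxes have level less than $l$, it normalizes by linear steps. We conclude by Proposition~\ref{prop:Transfer}.
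\end{pf}

\subsection{Chains of boxes}

For the rest of Sect.~\ref{sect:Bounds}, marked nets are light. The \emph{source} $\src(B)$ of a box $B$ is the why not link to which its door is attached, or the symbol $\bot$ if it has no door. The source of a dereliction is the why not link to which it is attached.

Let $R$ be a region and $i$ an integer, and suppose that all reducible cuts of level $i$ lying in $R$ are exponential. We call these cuts, their boxes and their why not links \emph{active}. The \emph{receivers} are the derelictions lying in $R$ and the inactive boxes of $R$. There are at most $|R|$ of them, since flat links and principal ports are counted.

\begin{defn}[Chain, origin]
Let $x$ be $\bot$ or a why not link lying in $R$. If $x$ is not active, its \emph{chain} $\ch(x)$ is empty and its \emph{origin} $\org(x)$ is $x$. If $x$ is active and cut with $B$, then $\ch(x)$ is $B$ followed by $\ch(\src(B))$, and $\org(x)=\org(\src(B))$.
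\end{defn}
By (A), this recursion never meets the same $x$ twice, so it terminates.

\begin{lem}
\label{lemma:Chains}
The active cuts can all be reduced, with the following effect.
\begin{enumerate}
\item The active boxes and why not links disappear.
\item For each dereliction $b$ of $R$, one copy of the content of each box of $\ch(\src(b))$ is put in $R$.
\item For each inactive box $C$ of $R$, one copy of the content of each box of $\ch(\src(C))$ is put in $C$, and the source of $C$ becomes $\org(\src(C))$.
\item Each inactive why not link $w$ of $R$ ends up with one premise for each receiver whose source has origin $w$.
\end{enumerate}
The cuts created have level $i+1$.
\end{lem}
\begin{pf}
By (A), we may always choose an active cut whose why not link is not the source of a remaining active box. In this order, no active box is modified before it is copied. A receiver whose current source is the why not link being reduced obtains one copy of the content of the corresponding box $B$. Its flat link becomes a mark, and the copy of the door of $B$, if any, takes over its role, with source $\src(B)$. Each receiver thus runs through its chain and stops at the origin.
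\end{pf}

Used level by level, this gives a first estimate. It is essentially that of \cite{BM}, with depth in place of relative depth.

\begin{lem}
\label{lemma:LevelRound}
A light marked net of mass $s$ and depth at most $d$, without reducible cuts of level less than $i$, reduces to one of mass at most $s^{d+1}$ without reducible cuts of level at most $i$.
\end{lem}
\begin{pf}
We show by induction on $h$ that, if boxes are nested at most $h$ deep inside $R$, then the reducible cuts of level $i$ inside $R$ can be eliminated with final mass at most $\mu(R)^{h+1}$. If $R$ has no boxes, linear steps suffice. Otherwise let $K=|R|\geq1$ and $P=\mu(R)-K$. We first treat the boxes of $R$, whose total mass becomes at most $P^h$. We then exhaust the linear steps of level $i$ in $R$, and apply Lemma~\ref{lemma:Chains}. The content of each box occurs at most $K$ times in the result, whose mass is therefore at most $K+KP^h\leq(K+P)^{h+1}$.
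\end{pf}

\subsection{Polynomial bound for \Lfour}

\begin{defn}[Rank, excess]
The \emph{rank} of a link $a$ is $\ell(a)-\dep(a)$, and the rank of a box is that of its principal port. The \emph{excess} of a net is the least $e\geq0$ such that all its boxes have rank at least $-e$. A region is \emph{$k$-clean} if all principal ports and reducible cuts inside it have rank at least $k$; a net is $k$-clean if its root is.
\end{defn}

A net of depth $d\geq1$ has excess at most $d-1$. Note that \emph{ranks do not increase along a descending path} of a light net. Indeed, levels do not increase, and the depth changes only on reaching a principal port, or a why not link from a door; in both cases depth and level drop by one.

\begin{defn}[Width]
The \emph{width} of a region $R$ is defined inductively by
\[
\wid R=|R|+\sum_x\max\{\wid B~;~B\text{ is a box of $R$ and }\src(B)=x\},
\]
where $x$ ranges over $\bot$ and the why not links lying in $R$, and $\max\emptyset=0$. The width of a marked net is that of its root.
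\end{defn}

The width is at most the mass, with equality in the absence of boxes. Linear steps do not change it. It is also \emph{subadditive}: putting a copy of the content of $B$ in a region adds at most $\wid B$ to the width of that region, because a maximum over a union is at most the sum of the maxima.

\begin{lem}[One round]
\label{lemma:Round}
If $\tau$ is a $k$-clean light marked net, then $\tau\leadsto\tau'$ for some $(k+1)$-clean $\tau'$ with $\wid{\tau'}\leq\wid\tau^2$.
\end{lem}
\begin{pf}
We prove a more precise statement. Let $R$ be a $k$-clean region such that no reducible cut of rank at most $k$ lies in a proper ancestor of $R$. Put $K=|R|$ and $M=\wid R-K$. Then steps and dissolutions inside $R$ turn it into a $(k+1)$-clean region $R'$ with
\begin{equation}
\label{eq:Round}
\wid{R'}\leq K+KM+M^2\leq\wid R^2.
\end{equation}
The proof is by induction on the height of the tree of regions below $R$. Let $i$ be the level of the links of rank $k$ lying in $R$, i.e., $k$ plus their depth. We proceed in four phases.
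\begin{enumerate}
\item Perform linear steps on cuts of level $i$ lying in $R$ for as long as possible. This changes neither $K$ nor $M$.
\item Apply Lemma~\ref{lemma:Chains} to $R$ and $i$.
\item Dissolve the inactive boxes which have rank $k$. Call the other inactive boxes \emph{survivors}.
\item Apply the induction hypothesis to each survivor.
\end{enumerate}

\emph{The procedure is well defined, and $R'$ is $(k+1)$-clean.} The copies put directly in $R$ in phase 2 lose one unit of depth, so all their boxes and reducible cuts, however deeply nested, get rank at least $k+1$. The cuts created in $R$ have rank $k+1$. The copies put in inactive boxes keep their depth, and the cuts created there have rank $k$. So, after phase 2, the inactive boxes are $k$-clean, and no reducible cut of rank at most $k$ lies in $R$ or in its ancestors.

Consider then an inactive box of rank $k$. Its descending path stays in $R$ and its ancestors. If it ends in a cut, this has rank at most $k$, and is therefore a clash. So the box is idle and may be dissolved. Doing so raises by one the rank of everything inside it.

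After phase 3, any box or reducible cut of rank $k$ inside $R$ is inside a survivor, and the survivors themselves have rank greater than $k$. Each survivor is made of contents of original boxes of $R$, so its height is less than the original height of $R$. Hence the induction hypothesis applies, and phase 4 makes $R$ $(k+1)$-clean.

\emph{The estimate.} In what follows, sources, chains and widths of boxes refer to the beginning of phase 2. Let $M_x$ be the largest width of a box of $R$ with source $x$, so that $M=\sum_xM_x$. For each origin $y$, put
\[
M(y)=\sum_{\org(x)=y}M_x,\qquad\text{so that}\qquad\sum_yM(y)=M.
\]
The boxes in the chain of $x$ have pairwise distinct sources, all with origin $\org(x)$. The same is true of the sequence formed by an inactive box $C$ and the chain of $x=\src(C)$. By subadditivity, we deduce two facts.
\begin{itemize}
\item The copies made for one dereliction have total width at most $M$.
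\item After phase 2, an inactive box whose new source is $y$ has width at most $M(y)\leq M$.
\end{itemize}

There are now three contributions to $\wid{R'}$. The counted links and marks which originally lay in $R$ contribute $K$, even if some have become marks or inert paragraphs. Each dereliction and each dissolved box brings into $R$ material of width at most $M$; as these are distinct receivers, they contribute at most $KM$ in all. Finally, after phase 4 every survivor of source $y$ has width at most $M(y)^2$. Only one survivor is counted for each source, so the survivors contribute at most $\sum_yM(y)^2\leq M^2$. This proves~(\ref{eq:Round}).
\end{pf}

\begin{thm}[Strong polynomial bound for \Lfour]
\label{th:Poly}
Let $\pi$ be an untyped \Lfour\ proof net of size $s$, depth $d$ and excess $e$, with $m$ links inside boxes. Let $l\geq1$ be greater than the level of every box of $\pi$, as is the case if $\pi$ has level at most $l$. Put
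\[
S=s\,(m+1)^{2^{e+1}},\qquad N=\min\Big\{S^{2^{l-1}},\ s^{2^{l+e}},\ s^{(d+1)^l}\Big\}.
\]
Then every reduction sequence from $\pi$ has length at most $N$, and every reduct has size at most $4N$. Moreover, if $l\geq2$, all arities in a cut-free reduct of $\pi$ are at most $S^{2^{l-2}}$.
\end{thm}
\begin{pf}
Starting from $\pi^+$, perform linear steps for as long as possible. Each remaining reducible cut has the rank of its box, so the result $\tau_{-e}$ is $(-e)$-clean. Its width is at most $s$. Lemma~\ref{lemma:Round} gives
\[
\tau_{-e}\leadsto\tau_{-e+1}\leadsto\cdots\leadsto\tau_l,
\]
where $\tau_k$ is $k$-clean and $\wid{\tau_{k+1}}\leq\wid{\tau_k}^2$. A box always has rank less than $l$, so $\tau_l$ has no boxes. Hence $\mu(\tau_l)=\wid{\tau_l}\leq s^{2^{l+e}}$.

Let us look more closely at the quantities $K$ and $M$ of the root. In $\tau_{-e}$ we have $K\leq s$ and $M\leq m$. The links lying in the root have non-negative rank, so for $k<0$ the first three phases do nothing there. Such a round leaves $K$ and the sources of the boxes of the root unchanged, and at most squares the width of each of these boxes, hence at most squares $M$. In $\tau_0$ we thus have $K\leq s$ and $M\leq m^{2^e}$. The first inequality of (\ref{eq:Round}), which is linear in $K$, now gives
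\[
\wid{\tau_1}\leq s\,(1+m^{2^e})^2\leq S.
\]
Therefore $\wid{\tau_k}\leq S^{2^{k-1}}$ for $1\leq k\leq l$, and $\mu(\tau_l)\leq S^{2^{l-1}}$.

For the third term, apply Lemma~\ref{lemma:LevelRound} to $\pi^+$ for $i=0,\ldots,l-1$, and finish with linear steps. This yields a normal marked net of mass at most $s^{(d+1)^l}$. The bounds on length and size follow from Proposition~\ref{prop:Transfer}.

It remains to bound the arities in $\tau_l$. All boxes of $\tau_{l-1}$ have rank $l-1$, hence depth $0$, and the last round has no survivors. By Lemma~\ref{lemma:Chains}, a why not link of $\tau_l$ which lay in the root of $\tau_{l-1}$ has arity at most the number of receivers, hence at most $\wid{\tau_{l-1}}$. Any other why not link is a residue, with the same arity, of one lying in a box $B$ of $\tau_{l-1}$, and this arity is at most $|B|\leq\wid{\tau_{l-1}}$. For $l\geq2$ we have $\wid{\tau_{l-1}}\leq S^{2^{l-2}}$, and part 3 of Proposition~\ref{prop:Transfer} applies.
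\end{pf}

Under the embedding of multiplicative \LLL\ in \Lfour\ \cite{BM}, a proof net of size $s$ and depth $l$ has level $l$ and excess $0$. All its reductions therefore have length at most $s^{2^l}$.

\section{Optimality and the Hierarchy of Levels}
\label{sect:Opt}

\subsection{Programming with levels}

Proof nets are now typed by second order formulas, as in \cite{BM}; all those we build come from sequent calculus derivations. We write $E_A$ for $A\multimap A$, and use the types of Church numerals and binary strings
\[
\Num=\forall X.\,\oc E_X\multimap\pg E_X,\qquad \Str=\forall X.\,\oc E_X\multimap\oc E_X\multimap\pg E_X.
\]
The numeral $\num n$ and the representation of a string of length $n$ have level $1$, size $\mathcal O(n)$, and \emph{no boxes}. The length of a string is the sum of the arities of its two why not links.

A \emph{map} $f:A\to B$ is a proof net of conclusions $A^\perp,B$, and a \emph{value} $a:A$ is a proof net of conclusion $A$. A \emph{program} is an \Lfour\ map $\Str\to\pg^k\Str$, for some $k$. In the constructions below, maps and values are indexed with their conclusions at level $0$.

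We write $\id$ for an axiom, and $g\circ f$ and $f(a)$ for the nets obtained by adding a cut. The net $f^n$ consists of $n$ copies of $f$ joined by $n-1$ cuts, with $f^0=\id$. The value $\name f:A\multimap B$ is obtained by adding a par link to $f$. The nets $a\otimes b$, $f\otimes g$, $\pg a$, $\pg f$, $\oc a$, $\oc f$ are the usual functorial ones; the modal operations raise by one the levels of $a$ and $f$. We have $(\pg f)(\pg a)\to\pg(f(a))$, $(\oc f)(\oc a)\to\oc(f(a))$ and $(f\otimes g)(a\otimes b)\to f(a)\otimes g(b)$.

For $f,g:A\to A$ and $a:A$, we use the following standard maps:
\[
\begin{array}{ll}
\post_f:E_A\to E_A, & \post_f(\name g)\red\name{f\circ g},\\[2pt]
\ev_a:E_A\to A, & \ev_a(\name g)\red g(a),\\[2pt]
\iter:\Num\otimes\oc E_A\to\pg E_A, & \iter(\num q\otimes\oc\name g)\red\pg\name{g^q},\\[2pt]
\pair_k:\pg^kA\otimes\pg^kB\to\pg^k(A\otimes B), & \pair_k(\pg^ka\otimes\pg^kb)\red\pg^k(a\otimes b),\\[2pt]
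\suc:\Num\to\Num, & \suc(\num q)\red\num{q+1}.
\end{array}
\]
Apart from $f$ and $a$, the first three consist of axiom, multiplicative and quantifier links of level $0$. The map $\pair_k$ has no boxes and has levels in $[0,k]$. The successor has levels in $[0,1]$ and a single box, of level $0$, containing an axiom and a door. None of the displayed reductions needs to reduce a cut of $f$ or $g$.

We call an \Lfour\ map or value \emph{increasing} if its levels are non-negative and each box has a smaller level than all boxes inside it. Such a net has excess $0$ and relative depth $0$. The next lemma is the repeated squaring familiar from \LLL\ \cite{Girard:LLL,MairsonTerui}, arranged so that $n$ is used for a single iteration.

\begin{lem}
\label{lemma:Squaring}
Let $k\geq0$, and let $f:A\to A$ be increasing, with levels in $[0,t]$. There are a formula $D$ and increasing $z:D$, $u:D\to D$ and $v:D\to\pg^kE_A$, with levels in $[0,t+k]$, such that, for all $n$,
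\[
v(u^n(z))\red\pg^k\name{f^{\,n^{2^k}}}.
\]
There is also a map $\Phi_{k,f}:\Str\to\pg^{k+1}E_A$, with levels in $[0,t+k+1]$, such that $\Phi_{k,f}(\xi)\red\pg^{k+1}\name{f^{\,n^{2^k}}}$ whenever $\xi$ represents a string of length $n$.
\end{lem}
\begin{pf}
By induction on $k$, for all $A$ and $f$. For $k=0$, take $D=E_A$, $z=\name\id$, $u=\post_f$ and $v=\id$. For $k+1$, apply the induction hypothesis to $\suc$ and to $\oc\post_f:\oc E_A\to\oc E_A$, both of which have levels in $[0,t+1]$. We obtain $z_1,u_1,v_1$ and $z_2,u_2,v_2$. Put $z=z_1\otimes z_2$, $u=u_1\otimes u_2$, and
\[
v=\pg^k\iter\circ\pair_k\circ\big((\pg^k\ev_{\num0}\circ v_1)\otimes(\pg^k\ev_{\oc\name\id}\circ v_2)\big).
\]
With $q=n^{2^k}$, the two components reduce to $\pg^k\num q$ and $\pg^k\oc\name{f^q}$. So $v(u^n(z))$ reduces to $\pg^{k+1}\name{f^{q^2}}$. The conditions on levels and boxes are immediate.

The map $\Phi_{k,f}$ instantiates its input at $D$, gives it $\oc\name u$ for both arguments, and applies $\pg(v\circ\ev_z)$ to the result.
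\end{pf}

If a net has a conclusion $\pg^jB$ at level $0$, we may \emph{strip} it: we cut it with an axiom one of whose conclusions is followed by $j$ paragraph links, and obtain a conclusion $B$ at level $j$. For a value $a:\pg B$, we write $a^\downarrow:B$ for the stripped value, with all levels lowered by one. Some levels of $a^\downarrow$ are negative, and $(\pg b)^\downarrow\red b$.

\subsection{The exact degree}

\begin{thm}[Exact degree at each level]
\label{th:Degree}
Let $\varphi$ be a program of level at most $l$, where $l\geq1$, and let $\xi$ range over the representations of strings of length $n$.
\begin{enumerate}
\item The length of every reduction sequence from $\varphi(\xi)$, and the size of every reduct, are $\mathcal O(n^{2^{l-1}})$. For some such $\varphi$, there are reduction sequences of length at least $n^{2^{l-1}}-1$.
\item If $l\geq2$, the output string has length $\mathcal O(n^{2^{l-2}})$. For some such $\varphi$, it has length exactly $n^{2^{l-2}}$.
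\end{enumerate}
Consequently, the classes $\mathbf F_l$ of functions represented by programs of level at most $l$ satisfy $\mathbf F_2\subsetneq\mathbf F_3\subsetneq\mathbf F_4\subsetneq\cdots$.
\end{thm}
\begin{pf}
Index $\varphi$ with levels in $[0,l]$, and extend the indexing to $\varphi(\xi)$. Since $\xi$ has no boxes, all boxes of $\varphi(\xi)$ have level less than $l$, and the parameters $m$ and $e$ depend only on $\varphi$. So $S=\mathcal O(n)$ in Theorem~\ref{th:Poly}, which gives the upper bounds.

For the lower bound in part 1, take the axiom $\id:X\to X$ and the map $\Phi_{l-1,\id}:\Str\to\pg^lE_X$, whose levels are in $[0,l]$. Applied to $\xi$, it reduces to $\pg^l\name{\id^q}$ with $q=n^{2^{l-1}}$, after which $q-1$ axiom steps remain. To turn it into a program, strip $l-1$ paragraphs from its output; form $\Str$ from $\pg E_X$ with two weakenings, two par links and a for all link; and put the $l-1$ paragraphs back. This preserves the range of levels and the reduction just described.

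For part 2, let $f:\Str\to\Str$ add one letter to a string, and let $\epsilon$ represent the empty string. Like $\suc$, the map $f$ is increasing, with levels in $[0,1]$. The program $\pg^{l-1}\ev_\epsilon\circ\Phi_{l-2,f}$ has levels in $[0,l]$ and outputs a string of length $n^{2^{l-2}}$. For $l\geq3$, the upper bound shows that its function is not in $\mathbf F_{l-1}$.
\end{pf}

A step on an untyped net can be performed in time polynomial in its size. So there is an absolute constant $c$ such that all functions of $\mathbf F_l$ are computable in time $\mathcal O(n^{c2^l})$. By the time hierarchy theorem, no fixed level represents all polytime predicates.

We now turn to the bounds expressed in the size of the whole net.

\begin{prop}
\label{prop:Lower}
Fix $l,d\geq1$. There are families of typed proof nets, of size $\mathcal O(n)$, as follows:
\begin{enumerate}
\item in \Lfour, of level at most $l$ and excess $0$, with reductions of length at least $n^{2^l}-1$;
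\item in \Lfour, of level $1$ and depth $d$, with reductions of length at least $n^{d+1}-1$;
\item in \Lthree, of level at most $l$, with reductions of length at least $2_l^n-1$.
\end{enumerate}
\end{prop}
\begin{pf}
In each case it is enough to reach a net containing $\id^q$, for the appropriate $q$. For part 1, take $v(u^n(z))$ from Lemma~\ref{lemma:Squaring}, with $k=l$ and $f=\id$.

For part 2, put $H_0=\name{\id^n}$ and $H_{j+1}=(\iter(\num n\otimes\oc H_j))^\downarrow$. Then $H_d$ has depth $d$, uses only the levels $-1$ and $0$, and reduces to $\name{\id^{n^{d+1}}}$.

Part 3 is the usual exponentiation of \ELL. Let $\mathsf{sq}_A:\oc E_A\to\oc E_A$ be the map, with one box and two auxiliary ports, such that $\mathsf{sq}_A(\oc\name g)\red\oc\name{g^2}$. For $f:A\to A$, put $G_0(f)=\name{f^n}$ and $G_{k+1}(f)=(\oc^k\ev_{\oc\name f})(G_k(\mathsf{sq}_A))$. By induction, the level of $G_k(f)$ is at most $k$ plus that of $f$, and $G_k(f)\red\oc^k\name{f^{2_k^n}}$. Take $G_l(\id)$.
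\end{pf}

Part 2 shows that no bound which is polynomial in the size of the whole net can have a degree depending only on the level. It is thus essential, in Theorem~\ref{th:Poly}, to account separately for the links inside boxes.

\subsection{A counterexample for relative depth}

Given a map $g:P\to\pg^jQ$, we define $\bx_j(g):\oc P\to\pg^j\oc Q$ as follows. Strip the output of $g$ and raise all levels by one, obtaining conclusions $P^\perp$ at level $1$ and $Q$ at level $j+1$. Enclose the result in a box, with a door on $P^\perp$, and add $j$ paragraph links below its principal port. This is an instance of the light promotion rule of \cite{BM}; the box has level $j$ and its source has level $0$. If $g(a)\red\pg^jb$, then $\bx_j(g)(\oc a)\red\pg^j\oc b$.

The first step of this reduction moves $a$ into a box of level $j$. If $\oc a$ contained a box of level $j$, we obtain two nested boxes of the same level where there may have been none. This is the case overlooked in the proof that relative depth does not increase, and it affects the degree.

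\begin{prop}
\label{prop:Counter}
There are typed \Lfour\ proof nets $\theta_n$, of size $s=\mathcal O(n)$, level $l=3$ and relative depth $r=0$, on which every normalization that always reduces a cut of least level takes at least $n^9-n^8$ steps. In particular, for large $n$, the round-by-round procedure takes more than $(l+1)s^{(r+2)^l}=4s^8$ steps.
\end{prop}
\begin{pf}
Let $A=\exists X.X$, and let $p:A\to A$ be an axiom followed by an exists link. Let $z,u,v$ be given by Lemma~\ref{lemma:Squaring} for $k=2$ and $f=\suc$. We define three values:
\begin{align*}
\alpha&=(\pg^2\ev_{\num0})(v(u^n(z)))&&\red\ \pg^2\num{n^4},\\
\beta&=(\pg\ev_{\num0})(\iter(\num n\otimes\oc\name{\suc^n}))&&\red\ \pg\num{n^2},\\
\gamma&=\bx_1(\id)\big(\oc(\iter(\num n\otimes\oc\name{p^n}))\big)&&\red\ \pg\oc\name{p^{n^2}},
\end{align*}
where $\id$ is the axiom on $\pg E_A$. Let $h:\oc E_{\Num}\to\pg\Num$ be the map sending $x$ to $(\pg\ev_{\num0})(\iter(\beta^\downarrow\otimes x))$, so that $h(\oc\name{\suc^n})\red\pg\num{n^3}$. Put
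\[
g=\pg\iter\circ\pair_1\circ(h\otimes\id)\ :\ \oc E_{\Num}\otimes\pg\oc E_A\to\pg^2E_A,
\]
and
\begin{align*}
\delta&=\bx_2(g)\big(\oc(\oc\name{\suc^n}\otimes\gamma)\big)&&\red\ \pg^2\oc\name{p^{n^5}},\\
\theta_n&=(\pg^2\iter)(\pair_2(\alpha\otimes\delta))&&\red\ \pg^3\name{p^{n^9}}.
\end{align*}

The size of $\theta_n$ is $\mathcal O(n)$. Its levels range from $0$ to $3$; in particular, those of $g$ range from $-1$ to $2$ and are raised by one in $\bx_2(g)$. The value $\alpha$ is increasing. In $\delta$, the levels along a maximal sequence of nested boxes, read from the outside, are $(2,0,1)$ in $\bx_2(g)$, and $(0,1,2)$ or $(0,2)$ in its argument. No two nested boxes have the same level, so $r=0$.

The only exists links of level $3$ in $\theta_n$ are those of the subnet $p^n$, since those of $\suc$ and $\iter$ occur at level at most $2$. By the reduction above and the uniqueness of normal forms of typed proof nets \cite{Girard:LL}, the normal form of $\theta_n$ is cut-free and has $n^9$ exists links of level $3$.

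Consider a normalization as in the statement, and let $\theta'$ be its first net without cuts of level at most $2$. All boxes have level at most $2$, so all later steps are linear. Hence $\theta'$ already has at least $n^9$ exists links of level $3$. The subnet $p^n$ lies in a single region and entirely at level $3$, so up to this point it has only been copied or erased as a whole. Therefore $\theta'$ contains at least $n^8$ copies of it, and at least $n^8(n-1)$ cuts. A linear step decreases the number of cuts by at most one, which gives the result.
\end{pf}

The net $\theta_n$ has excess $1$, so Theorem~\ref{th:Poly} bounds its reductions by $s^{16}$.

\section{Concluding Remarks and Further Work}
\label{sect:Concl}

The nesting of boxes allowed by \Lfour\ has a cost, but this is paid in the rounds of negative rank, which take place inside the boxes of the program and do not involve the input. From rank $0$ on, each round costs at most one squaring, as in \LLL.

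\paragraph*{Level and depth together.} Theorem~\ref{th:Degree} settles the degree in the length of the input. For the degree in the size of the whole net, Proposition~\ref{prop:Lower} shows that Theorem~\ref{th:Poly} is sharp in terms of $l$ when $e=0$, and in terms of $d$ when $l=1$. We do not know the optimal degree for every pair $(l,d)$.

\paragraph*{Larger systems.} The width relies only on each box having a single source. Perrinel's system $\mathbf{SDNLL}$ \cite{Perrinel17} relaxes this condition in a controlled way, and it would be interesting to know whether a suitable width gives optimal degrees there too. The same question may be asked of the extension of \Lfour\ with additive connectives, which we have not treated.

\end{document}
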